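\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PD}{\mathcal{PD}}

\title[Common bases over free algebras and free group algebras]{The common basis complex of free algebras and free group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

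\begin{abstract}
Let $k$ be a division ring and let $R$ be a free algebra or a free group algebra over $k$. We prove that the suspended common basis complex of $R^n$ is a wedge of copies of that of $k^n$, and we determine the action of $\GL_n(R)$ on the wedge summands. Consequently, the theorems of Gersten and Waldhausen on the algebraic K-theory of these rings hold at every finite stage of Rognes' rank filtration. When $k$ is a field, it also follows that $R$ has the connectivity conjectured by Rognes, in every rank. The results extend to all rings with a weak algorithm in the sense of Cohn.
\end{abstract}

\maketitle

\section{Introduction}

Rognes \cite{Rognes} filtered the free K-theory spectrum of a ring $R$ by subspectra $F_nK(R)$, built from the free modules of rank at most $n$. Under a mild assumption on $R$, he identified the subquotients as homotopy orbits,
\begin{equation}\label{eq:rognes}
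F_nK(R)/F_{n-1}K(R)\simeq \big(\Sigma^\infty\,\Sigma\CB(R^n)\big)_{h\GL_n(R)}.
\end{equation}
Here $\CB(R^n)$ is the \emph{common basis complex}. Its simplices are the sets of proper non-zero submodules that are all spanned by subsets of one basis of $R^n$. He conjectured that this complex is $(2n-4)$-connected if $R$ is local or Euclidean.

Miller, Patzt and Wilson \cite{MPW} proved the conjecture for fields, building on work of Galatius, Kupers and Randal-Williams. Br\"uck, Piterman and Welker \cite{BPW} showed that $\CB(R^n)$ is homotopy equivalent to the $(2n-3)$-dimensional poset $\PD(R^n)^*$ of partial decompositions, and they extended both objects to other settings. For free groups, the analogue of the conjecture is a theorem of Br\"uck, Miller and Piterman \cite{BMP1}. For rings it is false in general: the same authors recently found fifteen Euclidean quadratic rings for which it fails \cite{BMP2}. We refer to the introduction of that paper for the other known cases.

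In this article, we determine the homotopy type of $\CB(R^n)$ in all ranks for two families of rings. Each ring comes with a division subring $k$ and a group of units $\Lambda$.
\begin{enumerate}
\item[(A)] $R$ is a filtered ring with a weak algorithm, $k$ is its part of degree zero, and $\Lambda=1$. Examples are the free algebras $k\langle X\rangle$ on any set $X$, and the rings of polynomials, skew polynomials or differential operators in one variable over $k$.
\item[(B)] $R=k[F]$ is the group algebra of a free group $F$ of any rank, and $\Lambda=F$.
\end{enumerate}
The first consequence of our main result, Theorem~\ref{thm:main}, is the following.

\begin{corollary}\label{cor:spheres}
Let $R$ be as in \textup{(A)} or \textup{(B)}, let $k$ be a field and let $n\geq2$. Then $\CB(R^n)$ and $\PD(R^n)^*$ are homotopy equivalent to a wedge of $(2n-3)$-spheres, and
\[
\widetilde H_{2n-3}(\CB(R^n);\ZZ)\cong \Ind_{\GL_n(k)\times\Lambda}^{\GL_n(R)}\widetilde H_{2n-3}(\CB(k^n);\ZZ),
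\]
where $\Lambda$ acts trivially on the homology of $\CB(k^n)$.
\end{corollary}

There is no restriction on the size of $k$. The second consequence concerns K-theory. By theorems of Gersten \cite{Gersten} and Waldhausen \cite{Waldhausen}, we have $K(k\langle X\rangle)\simeq K(k)$ and $K(k[F])\simeq K(k)\wedge BF_+$. These equivalences hold rank by rank.

\begin{corollary}\label{cor:K}
Let $R$ be as in \textup{(A)} or \textup{(B)}. For every $n\geq 1$, the assembly map
\[
F_nK(k)\wedge B\Lambda_+\longrightarrow F_nK(R)
\]
is an equivalence.
\end{corollary}

Letting $n$ tend to infinity recovers those theorems for connective K-theory. For $k[F]$, the corollary is a rank-filtered form of the Farrell--Jones isomorphism.

The two families contain the Euclidean domains $k[t]$ and $k[t,t^{-1}]$. For these, the action of the linear group on Bruhat--Tits buildings is a classical tool; see Soul\'e \cite{Soule} and Knudson \cite{Knudson}. Our main concern is the non-commutative case, where no building is available and two flags of summands need not have a common basis even after the obvious localizations at central elements. We replace the building by a complex of norms, modeled on that of Goldman and Iwahori \cite{GI}. The canonical summand that we attach to a norm is an analogue of the first step of the Harder--Narasimhan filtration, as used by Quillen and Grayson \cite{Grayson}. The algebraic input refines the theorems of Cohn \cite{Cohn} and Lewin \cite{Lewin} that submodules of free modules over these rings are free. The idea of measuring elements of $k[F]$ by balls in a tree goes back to Hog-Angeloni \cite{HA}; see also Avramidi and Delzant \cite{AD}.

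Our method does not decide Rognes' conjecture for $\ZZ$, nor for local rings with finite residue field.

\section{Preliminaries and Statement of the Main Result}\label{sec:prelim}

All modules are right modules. We fix a ring $R$ with invariant basis number, a division subring $k\subseteq R$, and a subgroup $\Lambda\leq R^\times$ that centralizes $k$. Throughout, $V$ is a free $R$-module of finite rank $n\geq1$.

\subsection{Complexes and forms}

A basis of $V$ is \emph{adapted} to a set $\sigma$ of submodules if every member of $\sigma$ is spanned by a subset of it. The simplices of $\CB(V)$ are the non-empty sets of proper non-zero submodules that have an adapted basis.

A \emph{form} of $V$ is the $k$-span $S$ of an $R$-basis of $V$. The map $U\mapsto UR$ identifies the common basis complex $\CB(S)$ of the $k$-vector space $S$ with a subcomplex of $\CB(V)$. For $g\in\Lambda$, the form $Sg$ gives the same subcomplex. We write $[S]$ for the $\Lambda$-orbit of $S$. The group $\GL_n(R)$ acts transitively on these orbits in $R^n$. The stabilizer of $[k^n]$ is the group generated by $\GL_n(k)$ and the scalar matrices in $\Lambda$.

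\subsection{Scales and norms}

We compare real-valued functions pointwise. The symbols $\max$ and $\lfloor\,\cdot\,\rfloor$ are also understood pointwise.

\begin{definition}\label{def:scale}
A \emph{scale} is a non-empty set $\B$ of real-valued functions on a set $P$, together with an operation $\B\times(R\setminus\{0\})\to\B$, written $(\beta,r)\mapsto\beta\cdot r$, and a \emph{radius} $\rad\colon\B\to\RR$. We put $\beta\cdot0=-\infty$ and $(-\infty)\cdot r=-\infty$, and require the following.
\begin{enumerate}
\item[(S1)] The set $\B$ is closed under $\max$, under adding real constants, and under $\lfloor\,\cdot\,\rfloor$. Each map $\beta\mapsto\beta\cdot r$ commutes with these three operations. Any two elements of $\B$ differ by a bounded function.
\item[(S2)] We have $\beta\cdot(r+s)\leq\max(\beta\cdot r,\beta\cdot s)$ and $\beta\cdot(rs)\leq(\beta\cdot r)\cdot s$. Also $\beta\cdot\lambda=\beta$ for $\lambda\in k^\times$.
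\item[(S3)] The operation restricts to a free action of $\Lambda$ on $\B$.
\item[(S4)] If $\beta\leq\gamma$ and $\beta\neq\gamma$, then $\rad\beta<\rad\gamma$. For $r\neq0$ we have $\rad(\beta\cdot r)\geq\rad\beta$, with equality if and only if $r\in k^\times\Lambda$.
\end{enumerate}
\end{definition}

The basic example is $\B=\RR$ with $\beta\cdot r=\beta+\deg r$ on a free algebra. By (S2) and (S3), we have $\Lambda\cap k^\times=1$, so the stabilizer of $[k^n]$ is $\GL_n(k)\times\Lambda$.

\begin{definition}
A \emph{norm} on $V$ is a function $d\colon V\to\B\cup\{-\infty\}$ for which there is a basis $e_1,\dots,e_n$ with $d(e_i)\in\B$ and
\[
d\Big(\sum_i e_ir_i\Big)=\max_i\, d(e_i)\cdot r_i\qquad\text{for all }r_1,\dots,r_n\in R.
\]
Such a basis is called \emph{orthogonal} for $d$. The norm is \emph{integral} if $d=\lfloor d\rfloor$.
\end{definition}

Any basis, with any choice of values in $\B$, defines a norm. Every norm satisfies $d(x+y)\leq\max(d(x),d(y))$ and $d(xr)\leq d(x)\cdot r$, with equality in the latter for $r\in k^\times\Lambda$. This gives a comparison principle for norms $d$ and $d'$:
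\begin{equation}\label{eq:compare}
\text{if $d\leq d'$ on a $d'$-orthogonal basis, then $d\leq d'$ on $V$.}
\end{equation}
By \eqref{eq:compare} and (S1), any two norms on $V$ differ by at most a constant. Moreover, for $t\in\RR$, the functions $d+t$ and $\lfloor d\rfloor$ are norms, and every $d$-orthogonal basis is orthogonal for them.

\subsection{The maximum property and the main theorem}

\begin{definition}
A scale has the \emph{maximum property} (MP) if the maximum of two norms on a free module of finite rank is again a norm.
\end{definition}

The maximum of $d$ and $d'$ is the restriction of the norm $(x,y)\mapsto\max(d(x),d'(y))$ on $V\oplus V$ to the diagonal. Hence (MP) holds as soon as every submodule of a normed module has an orthogonal basis.

For a complex $K$, let $\Sigma K$ be the quotient of the cone on $K$ by $K$, so that $\Sigma\emptyset=S^0$.

\begin{theorem}\label{thm:main}
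Suppose that $(R,k,\Lambda)$ has a scale with \textup{(MP)}. Let $\widehat{\CB}(V)$ be obtained from $\CB(V)$ by attaching one cone over $\CB(S)$ for each $\Lambda$-orbit $[S]$ of forms. Then $\widehat{\CB}(V)$ is contractible. In particular, the $\GL(V)$-equivariant map
\[
\bigvee_{[S]}\Sigma\CB(S)\longrightarrow\Sigma\CB(V)
\]
is a homotopy equivalence.
\end{theorem}

\section{Examples}\label{sec:examples}

We now construct scales with (MP) for the rings in (A) and (B), and then derive the two corollaries.

\subsection{Rings with a weak algorithm}

A \emph{filtration} on $R$ is a function $v\colon R\to\mathbb N\cup\{-\infty\}$ with $v(1)=0$, with $v(r)=-\infty$ only for $r=0$, and with $v(r-s)\leq\max(v(r),v(s))$ and $v(rs)\leq v(r)+v(s)$. Let $\gr R$ be the associated graded ring. The \emph{weak algorithm} is the following condition. If homogeneous elements $a_1,\dots,a_m$ of $\gr R$, listed by non-decreasing degree, satisfy a non-trivial right linear relation, then some $a_i$ is a right linear combination of $a_1,\dots,a_{i-1}$. In this case $k=\{r: v(r)\leq0\}$ is a division ring and $R$ has invariant basis number. For these facts and for the examples in (A), see \cite[Chapter 2]{Cohn}.

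Take $P$ to be a point, $\B=\RR$, $\beta\cdot r=\beta+v(r)$, $\rad\beta=\beta$ and $\Lambda=1$. Properties (S1)--(S4) are immediate.

\begin{proposition}\label{prop:weak}
For this scale, every submodule $U$ of a normed module $(V,d)$ has an orthogonal basis, possibly infinite. In particular, \textup{(MP)} holds.
\end{proposition}

\begin{proof}
Let $J$ be a homogeneous right ideal of $\gr R$. In each degree, choose a $k$-basis of $J$ modulo the right ideal generated by its parts of lower degree. By the weak algorithm, the chosen elements form a basis of $J$.

The graded module $\gr V=\bigoplus_{\beta\in\RR}V_{\leq\beta}/V_{<\beta}$ is free over $\gr R$ on the classes of an orthogonal basis. Filter its submodule $\gr U$ by the spans of initial segments of this basis. The successive quotients are isomorphic to homogeneous right ideals, up to shifts, so they are free. Thus $\gr U$ has a homogeneous basis.

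Lift this basis to elements $u_j\in U$. Their leading terms are independent, so $d(\sum u_jr_j)=\max_j(d(u_j)+v(r_j))$. The values of $d$ on $V\setminus\{0\}$ lie in finitely many translates of $\mathbb N$. Induction on $d(u)$ therefore shows that the $u_j$ span $U$.
\end{proof}

\subsection{Free group algebras}

Let $F$ be a non-trivial free group and $R=k[F]$. The augmentation $R\to k$ shows that $R$ has invariant basis number. Let $T$ be the Cayley tree of $F$, on which $F$ acts freely from the right. Write $\rho$ for its path metric and $P$ for its vertex set. For a point $c\in T$, not necessarily a vertex, and $a\in\RR$, define the \emph{ball}
\[
\beta_{c,a}(p)=a+\rho(p,c).
\]
Since $T$ has no leaves, we have
\begin{equation}\label{eq:order}
\beta_{c',a'}\leq\beta_{c,a}\ \text{ on }P\quad\Longleftrightarrow\quad\rho(c,c')\leq a-a'.
\end{equation}
So the values on $P$ determine $c$ and $a$, and it does not matter whether we compare balls on $P$ or on $T$. Let $\B$ be the set of all balls, viewed as functions on $P$. Put
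\[
\Lambda=F,\qquad \rad\beta_{c,a}=a,\qquad \beta_{c,a}\cdot r=\max_{g\in\supp r}\beta_{cg,a}.
\]

We check that this is a scale. If two balls are incomparable, their maximum is the ball centered at the point between their centers where they agree. Next, a function on $P$ is a ball exactly when there is an edge whose endpoint values differ by at most $1$ and such that the function increases by $1$ along every step away from that edge. This description is preserved by $\lfloor\,\cdot\,\rfloor$. The remaining parts of (S1)--(S3) are clear. Property (S4) follows from \eqref{eq:order}, because distinct translates of a ball are incomparable.

We need one more fact about balls. Fix $\beta=\beta_{c,a}$. Call a ball $\gamma=\beta_{c',a'}<\beta$ \emph{tangent} if $\rho(c,c')=a-a'$. Its \emph{direction} is then the component of $T\setminus\{c\}$ containing $c'$. Equivalently, $\gamma$ is tangent if $\gamma(c)=a$, and its direction is the unique one in which it initially decreases from $c$. From this description we obtain:
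\begin{enumerate}
\item[$(*)$] Let $\mu$ be the maximum of finitely many balls smaller than $\beta$. If none of them is tangent, then $\mu<\beta$ is not tangent. If the tangent ones all have direction $\delta$ and there is at least one, then $\mu<\beta$ is tangent with direction $\delta$. If two directions occur, then $\mu=\beta$.
\end{enumerate}

\begin{proposition}\label{prop:group}
For this scale, every submodule $U$ of a normed module $(V,d)$ has an orthogonal basis, possibly infinite. In particular, \textup{(MP)} holds.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be orthogonal, with $d(e_i)=\beta_{c_i,a_i}$. The vectors $e_ig$, for $g\in F$, form a $k$-basis of $V$. The norm of a non-zero vector is the maximum of the norms of the basis vectors occurring in it. By $(*)$, any finite maximum of the balls $d(e_ig)$ has radius
\[
\tfrac12\big(a_i+a_j+\rho(c_ig,c_jh)\big)
\]
for some $i,j,g,h$. The distances here lie in finitely many cosets of $\ZZ$. Hence these radii form a well-ordered set, and we can use induction on them.

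For a ball $\beta$, let $U_{\leq\beta}=\{u\in U:d(u)\leq\beta\}$. Let $U_{<\beta}$ be the $k$-span of the $u\in U$ with $d(u)<\beta$. Choose a $k$-basis $E_\beta$ of a complement of $U_{<\beta}$ in $U_{\leq\beta}$. Since $F$ acts freely on $\B$, we can arrange that $E_{\beta\cdot g}=E_\beta\, g$. Every element of $E_\beta$ has norm $\beta$. By induction on the radius, $E=\bigcup_\beta E_\beta$ spans $U$ over $k$.

Let $x=\sum_ju_j\lambda_j$ be a non-empty sum with distinct $u_j\in E$ and $\lambda_j\in k^\times$, and put $\beta=\max_jd(u_j)$. We claim that $d(x)=\beta$, and argue by induction on $\rad\beta$.

Suppose first that some $u_j$ lies in $E_\beta$. If $d(x)<\beta$, then a non-trivial combination of elements of $E_\beta$ lies in $U_{<\beta}$, which is impossible.

Suppose now that $d(u_j)<\beta$ for all $j$. By $(*)$, at least two directions occur among the tangent balls $d(u_j)$. Let $\delta$ be one of them, and let $x_\delta$ be the sum of the terms whose norm is tangent with direction $\delta$. By $(*)$ and the induction hypothesis, $d(x_\delta)$ is tangent with direction $\delta$. So $x_\delta$ involves a basis vector $e_ig$ whose norm is tangent with direction $\delta$. By $(*)$ again, no other term of $x$ involves this basis vector, so it occurs in $x$. This holds for two different directions, and therefore $d(x)=\beta$.

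The claim shows that $E$ is a $k$-basis of $U$. The group $F$ permutes it freely, and any set of orbit representatives is an orthogonal $R$-basis.
\end{proof}

\subsection{Proofs of the corollaries}

By Propositions~\ref{prop:weak} and~\ref{prop:group}, Theorem~\ref{thm:main} applies to all rings in (A) and (B). The propositions also show that every summand of $R^n$ is free with a free complement.

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
For a field $k$, the complex $\CB(k^n)$ is homotopy equivalent to a wedge of $(2n-3)$-spheres; see \cite{MPW} and \cite[Corollary 1.2]{BPW}. Theorem~\ref{thm:main} then shows that the reduced homology of $\CB(R^n)$ is concentrated in degree $2n-3$, where it is the stated induced module. In particular, it is free abelian, and $\CB(R^n)$ is connected.

If $n=2$, then $\CB(R^n)$ is a graph and we are done. If $n\geq3$, then each $\CB(S)$ is simply connected. Attaching the cones therefore does not change the fundamental group, so $\CB(R^n)$ is simply connected. The Hurewicz and Whitehead theorems give the homotopy type.

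By \cite[Theorem 2.9]{BPW}, we have $\PD(R^n)^*\simeq\CB(R^n)$ provided that any two comparable partial decompositions $\sigma\leq\sigma'$ have a common adapted basis. To find one, consider $N\in\sigma'$. The members of $\sigma$ contained in $N$ span a summand of $R^n$, hence a summand of $N$, and it has a free complement in $N$. Now combine bases of the members of $\sigma$, of these complements, and of a complement to the span of $\sigma'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
The functor $-\otimes_kR$ is exact and preserves ranks. The group $\Lambda$ acts on it by natural automorphisms, through left multiplication on $R$. This defines the assembly map as a map of filtered spectra. Under \eqref{eq:rognes}, its $n$th subquotient is
\[
\big(\Sigma^\infty\Sigma\CB(k^n)\big)_{h(\GL_n(k)\times\Lambda)}\longrightarrow\big(\Sigma^\infty\Sigma\CB(R^n)\big)_{h\GL_n(R)},
\]
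with $\Lambda$ acting trivially on $\CB(k^n)$. The source is the spectrum of $\GL_n(R)$-homotopy orbits of $\Sigma^\infty\bigvee_{[S]}\Sigma\CB(S)$. So this map is an equivalence by Theorem~\ref{thm:main}, and the corollary follows by induction on $n$.
\end{proof}

\subsection{Two commuting variables}

The conclusion of Theorem~\ref{thm:main} does not follow from the equivalence $K(k)\simeq K(R)$. This equivalence holds for $R=k[x,y]$ with $k$ a field. However, $\CB(R^2)$ is connected only if $\GL_2(R)$ is generated by elementary and diagonal matrices, and Cohn \cite{CohnGL} showed that it is not.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline}

We first describe the argument for $R=k\langle X\rangle$. A norm assigns degrees to the vectors of a basis. Relate a simplex $\sigma$ of $\CB(V)$ to a norm $d$ if some $d$-orthogonal basis is adapted to $\sigma$. We study this relation from both sides.

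For fixed $\sigma$, the related norms form a contractible complex. The contraction is $d\mapsto\max(d,c+t)$, where $c$ is a fixed norm and $t$ increases. For an arbitrary $c$, this need not preserve the relation with $\sigma$. It does when the degrees of $c$ on the layers of $\sigma$ are far apart, because then only one layer changes at a time.

For fixed $d$, the vectors of least degree span a summand that is compatible with every related simplex. This summand is a cone point, unless it is all of $V$. In that exceptional case, $d$ determines a form $S$, and the related simplices are those of $\CB(S)$. Once these subcomplexes are coned off, the relation has contractible fibers on both sides.

\subsection{Detailed proof}

We fix a scale with (MP). Let $\X$ be the simplicial complex whose vertices are the integral norms on $V$ and whose simplices are the chains
\[
d_0<d_1<\dots<d_m\leq d_0+1.
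\]
A basis is \emph{orthogonal} for a simplex if it is orthogonal for all of its vertices.

\begin{lemma}\label{lem:chain}
For a simplex $\tau=\{d_0<\dots<d_m\}$ of $\X$, the function
\[
d_\tau=\max_{0\leq i\leq m}\Big(d_i-\frac{i}{m+1}\Big)
\]
is a norm. A basis is orthogonal for $\tau$ if and only if it is orthogonal for $d_\tau$. In particular, $\tau$ has an orthogonal basis.
\end{lemma}

\begin{proof}
The function $d_\tau$ is a norm by (MP). A basis that is orthogonal for all $d_i$ is orthogonal for $d_\tau$ by (S1).

For the converse, fix $x\neq0$ and $p\in P$. There are an integer $a$ and an index $1\leq j\leq m+1$ such that $d_i(x)(p)$ equals $a$ for $i<j$ and $a+1$ for $i\geq j$. Then $d_\tau(x)(p)=a+1-j/(m+1)$. It follows that $d_i=\lfloor d_\tau+i/(m+1)\rfloor$, so every $d_\tau$-orthogonal basis is $d_i$-orthogonal.
\end{proof}

For an integral norm $c$ and $t\in\ZZ$, put $f_t(d)=\max(d,c+t)$. By (MP), this is an integral norm whenever $d$ is. For a simplex $d_0<\dots<d_m$ and $0\leq i\leq m$, we have
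\begin{equation}\label{eq:prism}
f_t(d_0)\leq\dots\leq f_t(d_i)\leq f_{t+1}(d_i)\leq\dots\leq f_{t+1}(d_m)\leq f_t(d_0)+1.
\end{equation}
Thus each $f_t$ is a simplicial map, and the usual triangulation of a prism gives a homotopy from $f_t$ to $f_{t+1}$.

Let $\sigma$ be a simplex of $\CB(V)$ or the empty set. Write $\X_\sigma$ for the subcomplex of simplices of $\X$ having an orthogonal basis adapted to $\sigma$. By Lemma~\ref{lem:chain}, we have $\X_\emptyset=\X$.

\begin{proposition}\label{prop:contractible}
The complex $\X_\sigma$ is contractible.
\end{proposition}

\begin{proof}
Write $\sigma=\{U_1,\dots,U_s\}$. For $I\subseteq\{1,\dots,s\}$ put $U_I=\bigcap_{i\in I}U_i$, with $U_\emptyset=V$. List these subsets as $I_1,\dots,I_N$ in order of non-increasing size, and set $W_j=U_{I_1}+\dots+U_{I_j}$.

For a basis $b$ adapted to $\sigma$, let $V_j(b)$ be the span of those $e\in b$ with $\{i:e\in U_i\}=I_j$. Then
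\[
W_j=V_1(b)\oplus\dots\oplus V_j(b).
\]
The quotient $(U_i\cap W_j)/(U_i\cap W_{j-1})$ is all of $W_j/W_{j-1}$ if $i\in I_j$, and it is zero otherwise. Consequently:
\begin{enumerate}
\item[$(**)$] If for each $j$ we lift a basis of $W_j/W_{j-1}$ to $U_{I_j}$, then the lifts together form a basis of $V$ adapted to $\sigma$.
\end{enumerate}
It is convenient to put $V_0(b)=V_{N+1}(b)=0$ and $W_{-1}=W_0=0$.

Fix a basis $b'$ adapted to $\sigma$ and an integral norm $c_0$ for which it is orthogonal. Let $K$ be a finite subcomplex of $\X_\sigma$. It suffices to show that $K$ is null-homotopic in $\X_\sigma$. For each simplex of $K$, choose an orthogonal basis $b$ adapted to $\sigma$. Let $\pi_j^b\colon W_j\to V_j(b)$ be the projection along $W_{j-1}$. Only finitely many bases and norms are involved, so there is a positive even integer $L$ with
\begin{align}
c_0-(L/2-1)\leq d&\leq c_0+(L/2-1)&&\text{for all vertices $d$ of $K$,}\label{eq:L1}\\
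c_0(e-\pi_j^b e)&\leq c_0(e)+L&&\text{for all $b$, all $j$ and $e\in b'\cap V_j(b')$.}\label{eq:L2}
\end{align}
Let $c$ be the norm with orthogonal basis $b'$ and values $c(e)=c_0(e)+Lj$ for $e\in b'\cap V_j(b')$. We use the maps $f_t$ for this $c$.

Let $\tau$ be a simplex of $K$ with chosen basis $b$, and let $d\in\tau$. Suppose that $0\leq j\leq N+1$ and $|t+Lj|\leq L/2+1$. Consider the decomposition
\[
V=V_-\oplus V_j(b)\oplus V_+,\qquad V_-=W_{j-1},\quad V_+=\bigoplus_{l>j}V_l(b'),
\]
and write $x=x_-+x_0+x_+$ accordingly. We claim that
\begin{equation}\label{eq:split}
f_t(d)(x)=\max\big(\,d(x_-),\ f_t(d)(x_0),\ c(x_+)+t\,\big).
\end{equation}

By \eqref{eq:L2}, we have $c(e-\pi_j^be)\leq c(e)$ for $e\in b'\cap V_j(b')$. Applying \eqref{eq:compare} in both directions shows that $b'$ remains $c$-orthogonal when each such $e$ is replaced by $\pi_j^be$. Hence
\[
c(x)=\max(c(x_-),c(x_0),c(x_+)).
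\]
By \eqref{eq:L1} and the bound on $t$, we have $c+t\leq d$ on $V_-$ and $d\leq c+t$ on $V_+$. Put $f=f_t(d)$. Then $f(x)\geq c(x_+)+t=f(x_+)$, and therefore
\[
f(x_-+x_0)\leq\max(f(x),f(x_+))=f(x).
\]
Both $d$ and $c$ split the sum $V_-\oplus V_j(b)$ orthogonally, so $f(x_-+x_0)=\max(f(x_-),f(x_0))$. Thus $f(x)$ is at least the right-hand side of \eqref{eq:split}. The reverse inequality holds for any norm, and the claim follows.

Now let $-L(N+1)\leq t<0$, and choose $j$ with $|t+Lj|\leq L/2$. Then \eqref{eq:split} holds for both $t$ and $t+1$, and for all $d\in\tau$, with one and the same decomposition of $V$. The norms $d\in\tau$ and $c$ restrict to norms on $V_j(b)$. By (MP), the chain \eqref{eq:prism} therefore restricts to a chain of integral norms on $V_j(b)$. By Lemma~\ref{lem:chain}, the restricted chain has an orthogonal basis $b''$. It follows from \eqref{eq:split} that
\[
(b\cap V_-)\ \cup\ b''\ \cup\ (b'\cap V_+)
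\]
is orthogonal for the chain \eqref{eq:prism}. This basis is adapted to $\sigma$ by $(**)$. So the homotopy from $f_t|_K$ to $f_{t+1}|_K$ takes place in $\X_\sigma$.

Finally, \eqref{eq:split} with $j=N+1$ shows that $f_{-L(N+1)}|_K$ is the inclusion. With $j=0$, it shows that $f_0|_K$ is constant with value $c$.
\end{proof}

We turn to the other side of the relation. For a form $S$ and $\beta\in\B$, let $d_{S,\beta}$ be the norm that takes the value $\beta$ on a $k$-basis of $S$ and makes that basis orthogonal. It takes the value $\beta$ on all of $S\setminus\{0\}$. By \eqref{eq:compare}, it does not depend on the basis chosen.

\begin{lemma}\label{lem:canonical}
Every norm $d$ on $V$ satisfies one of the following.
\begin{enumerate}
\item There is a proper non-zero submodule of $V$ that is spanned by a subset of every $d$-orthogonal basis.
\item We have $d=d_{S,\beta}$ for a form $S$ and some $\beta\in\B$.
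\end{enumerate}
If $d=d_{S,\beta}$, then $d$ determines $[S]$, and the $d$-orthogonal bases are the $k$-bases of $S$ with their members multiplied by elements of $\Lambda$.
\end{lemma}

\begin{proof}
By (S4), the least radius of a value $d(x)$ with $x\neq0$ is attained on any orthogonal basis. Fix a value $\beta$ of this radius, and let
\[
S=\{x\in V:d(x)\leq\beta\}.
\]
Let $e_1,\dots,e_n$ be any orthogonal basis, and let $x=\sum e_ir_i\in S$. If $r_i\neq0$, then $d(e_i)\cdot r_i\leq\beta$ and
\[
\rad(d(e_i)\cdot r_i)\geq\rad d(e_i)\geq\rad\beta.
\]
By (S4), we get $d(e_i)\cdot r_i=\beta$ and $r_i\in k^\times\Lambda$. Let $J$ be the set of $i$ for which there is $g_i\in\Lambda$ with $d(e_i)\cdot g_i=\beta$. By (S3), each $g_i$ is unique. We conclude that $J\neq\emptyset$ and
\[
S=\bigoplus_{i\in J}e_ig_ik.
\]
So $SR$ is non-zero and is spanned by a subset of every orthogonal basis. If $SR\neq V$, we are in case (1). Otherwise $S$ is a form and $d=d_{S,\beta}$.

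For a norm $d_{S,\beta}$, the values of least radius are the $\beta\cdot g$ with $g\in\Lambda$, and the corresponding subspaces are the $Sg$. The last assertion follows from this and the displayed formula for $S$.
\end{proof}

Let $\X_{[S]}$ be the full subcomplex of $\X$ on the integral norms of the form $d_{S,\beta}$. Since $d_{Sg,\beta\cdot g}=d_{S,\beta}$, it depends only on $[S]$. By Lemma~\ref{lem:canonical}, different orbits give disjoint subcomplexes.

\begin{lemma}\label{lem:forms}
Each $\X_{[S]}$ is contractible. A simplex $\tau$ of $\X$ lies in $\X_{[S]}$ if and only if $d_\tau=d_{S,\beta}$ for some $\beta$.
\end{lemma}

\begin{proof}
The norms $d_{S,\beta}$, for fixed $S$, are closed under maxima, adding constants and $\lfloor\,\cdot\,\rfloor$. This gives the second assertion, by the formulas in Lemma~\ref{lem:chain} and its proof.

For the first, take $c\in\X_{[S]}$. The homotopies \eqref{eq:prism} then preserve $\X_{[S]}$. On a finite subcomplex, $f_t$ is the inclusion for very negative $t$, and it is constant for large $t$.
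\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the following form of Quillen's fiber theorem \cite[Corollary 1.8]{Quillen}. Let $Z$ be a downward closed subset of a product $A\times B$ of posets. If the fibers of both projections of $Z$ are contractible, then $A\simeq B$.

Take $A$ and $B$ to be the posets of non-empty faces of $\widehat{\CB}(V)$ and of $\X$. Write $z_{[S]}$ for the apex of the cone over $\CB(S)$. Let $Z$ consist of the following pairs:
\begin{itemize}
\item the pairs $(\sigma,\tau)$ with $\sigma\in\CB(V)$ and $\tau\in\X_\sigma$;
\item the pairs $(\sigma\cup\{z_{[S]}\},\tau)$ with $\sigma\in\CB(S)\cup\{\emptyset\}$ and $\tau\in\X_{[S]}$.
\end{itemize}
Every $k$-basis of $S$ is orthogonal for every simplex of $\X_{[S]}$, so $Z$ is downward closed.

The fiber over a simplex of $\widehat{\CB}(V)$ is either $\X_\sigma$ or $\X_{[S]}$. It is contractible by Proposition~\ref{prop:contractible} or Lemma~\ref{lem:forms}.

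Now consider the fiber over a simplex $\tau$ of $\X$. By Lemma~\ref{lem:chain}, its part in $\CB(V)$ consists of the simplices that have an adapted $d_\tau$-orthogonal basis. If $\tau$ lies in no $\X_{[S]}$, then by Lemma~\ref{lem:forms} the norm $d_\tau$ is in case (1) of Lemma~\ref{lem:canonical}. The submodule given there is a cone point of the fiber. If $\tau\in\X_{[S]}$, then the last assertion of Lemma~\ref{lem:canonical} shows that the fiber is the cone over $\CB(S)$ with apex $z_{[S]}$. In both cases the fiber is contractible.

Hence $\widehat{\CB}(V)\simeq\X$, and $\X=\X_\emptyset$ is contractible by Proposition~\ref{prop:contractible}.

Finally, identifying all the apexes gives a $\GL(V)$-equivariant map from $\widehat{\CB}(V)$ to the cone on $\CB(V)$. Both complexes are contractible, and the map is the identity on $\CB(V)$. It therefore induces a homotopy equivalence of the quotients by $\CB(V)$. These quotients are $\bigvee_{[S]}\Sigma\CB(S)$ and $\Sigma\CB(V)$.
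\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} G.~Avramidi and T.~Delzant, \emph{Group rings and hyperbolic geometry}, preprint (2023).

\bibitem{BMP1} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{An analogue of Rognes' connectivity conjecture for free groups}, arXiv:2512.19128.

\bibitem{BMP2} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.

\bibitem{BPW} B.~Br\"uck, K.~I.~Piterman and V.~Welker, \emph{The common basis complex and the partial decomposition poset}, arXiv:2402.10484.

\bibitem{CohnGL} P.~M.~Cohn, \emph{On the structure of the $\GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem{Cohn} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{Gersten} S.~M.~Gersten, \emph{K-theory of free rings}, Comm. Algebra \textbf{1} (1974), 39--64.

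\bibitem{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{Grayson} D.~R.~Grayson, \emph{Finite generation of K-groups of a curve over a finite field (after Daniel Quillen)}, Lecture Notes in Math. \textbf{966}, Springer, 1982, 69--90.

\bibitem{HA} C.~Hog-Angeloni, \emph{A short topological proof of Cohn's theorem}, Lecture Notes in Math. \textbf{1440}, Springer, 1990, 90--95.

\bibitem{Knudson} K.~P.~Knudson, \emph{The homology of special linear groups over polynomial rings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 385--416.

\bibitem{Lewin} J.~Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem{MPW} J.~Miller, P.~Patzt and J.~C.~H.~Wilson, \emph{On rank filtrations of algebraic K-theory and Steinberg modules}, arXiv:2303.00245.

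\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Rognes} J.~Rognes, \emph{A spectrum level rank filtration in algebraic K-theory}, Topology \textbf{31} (1992), 813--845.

\bibitem{Soule} C.~Soul\'e, \emph{Chevalley groups over polynomial rings}, in: Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36} (1979), 359--367.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic K-theory of generalized free products}, Ann. of Math. \textbf{108} (1978), 135--256.

\end{thebibliography}

\end{document}
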